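# Learning to Design Information for a Patient Receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** An information designer repeatedly advises a strategic receiver whose belief she does not know. Known regret bounds grow linearly in the receiver's effective horizon, and his impatience has been thought necessary for sublinear regret. We show that it is not, when he forecasts the future with his own belief. One algorithm has static regret $O(\sqrt{T\log T})$ against every fully patient Bayesian receiver, whether his belief is fixed or he is learning. This rate is optimal up to a logarithmic factor. If his model excludes the true distribution, the same algorithm comes within $O(\log T)$ of what the designer would earn by choosing the actions herself. For any fixed belief other than the truth, a second algorithm has dynamic regret $O(\log^2T)$, uniformly in the discount factor. We also give an exact formula for the dynamic benchmark in the patient limit. It depends on the belief only through the product of the receiver's horizon and the relative entropy between the two players' beliefs.

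## 1 Introduction

An information designer (she) influences a receiver (he) by choosing what he learns about a sequence of states. Her best policy depends on his belief. She can try to infer that belief from his actions, but a forward-looking receiver will then act so as to mislead her.

For example, a platform advises a business user on which requests are worth submitting. The platform knows how often requests succeed. The user has his own view, which he may revise with experience. By feigning pessimism today, he may obtain more candid advice for a long time.

Li and Lin (2026) introduced this problem for a receiver with a fixed belief and discount factor $\gamma$. They obtain regret $O(\log^2T/(1-\gamma))$ by delaying the use of his actions. They also argue that regret must be linear when $\gamma=1$, and they leave open the case of a receiver who learns.

Can the designer achieve no regret against a receiver who is patient and learning? We show that she can, because a private belief is also a forecast. Suppose that she promises:

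> Take the actions I prefer. If the data refute my distribution, I will tell you everything from then on, without conditions.

A patient receiver who disagrees with her expects to collect soon, so he obeys. She almost never has to pay. A receiver who declines reveals that his belief is close to hers, and then little is left to learn.

Let $H\approx\min\{T,1/(1-\gamma)\}$ be the receiver's horizon, and let $\delta$ be the distance from the truth to the distributions he considers possible.

**Our first main result** covers every Bayesian receiver (Theorem 1). For $\gamma=1$, an algorithm that does not know his prior has static regret $O(\sqrt{T\log T})$. It also earns the designer's first-best payoff up to $O(\delta^{-2}\log T)$. Theorem 5 gives a lower bound of $\Omega(\sqrt{T/\log T})$ on static regret.

**Our second main result** determines the dynamic benchmark in the patient limit (Theorem 2). In the prosecutor example of Kamenica and Gentzkow (2011), the long-run conviction rate is
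$$1-0.4\,(4/7)^{x},\qquad x=\frac{\text{relative entropy between the beliefs}}{1-\gamma}.$$
It rises from the classical value $0.6$ to $1$.

**Our third main result** covers fixed beliefs and all discount factors (Theorem 3). One algorithm has
$$\text{static regret } O\big(\sqrt{H\log 2H}\,\log T\big),\qquad \text{dynamic regret } O\big(\min\{H,\delta^{-2}\log 2H\}\log T\big).$$
Dynamic regret is measured against all history-dependent strategies.

Finally, Theorem 4 treats dynamic regret when the receiver learns. As $T\to\infty$ and then $\gamma\to1$, the benchmark depends on his prior only through whether its support contains the truth. The designer attains it without knowing which case holds.

### 1.1 Related Work

Our model is that of Li and Lin (2026), extended to receivers who learn. Section 5.1 adapts their binary search and their payoff-improving robustification, which builds on Zu, Iyer and Xu (2021). Remark 1 explains why some of our conclusions differ from theirs. Alonso and Câmara (2016) study one-shot persuasion with heterogeneous priors. Li and Lin (2025) and Pan et al. (2026) learn from myopic receivers. Camara, Hartline and Johnsen (2020) impose a no-regret condition on the agent, whereas our receiver optimizes against the designer's algorithm.

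In repeated pricing, Amin, Rostamizadeh and Syed (2013) prove that regret is at least linear in the buyer's horizon; see also Zuo (2026). Haghtalab et al. (2022) use delays against discounting agents in Stackelberg games. The private information in these papers concerns preferences, which data cannot refute.

Future information serves as a reward in Ball (2023) and Zhao et al. (2024). Screening by bets goes back to Crémer and McLean (1988) and Riordan and Sappington (1988), and, with non-common priors, to Eliaz and Spiegler (2007). Statistical reviews in repeated agency go back to Radner (1985). Our designer has no transfers, cannot bind the receiver to a bet, and has no prior over his beliefs.

The multiplier method of Section 4 is standard in limited-commitment models (Marcet and Marimon, 2019; Beker and Espino, 2015, with heterogeneous beliefs). We combine it with the heavy-traffic limit of Kingman (1962). Lemma 9 is a standard bound for Bayesian prediction (see Clarke and Barron, 1990).

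## 2 Models and Preliminaries

### 2.1 Models

**Single-period game.** The state set $\Omega$ and action set $A$ are finite. The designer's and receiver's payoffs are $u,v:A\times\Omega\to[0,1]$. The designer knows $u$, $v$ and the true state distribution $\mu$. A *signaling scheme* maps states to distributions over any finite signal set. A *rule* is a map $\pi:\Omega\to\Delta(A)$. For a belief $\theta$, define
$$U(\pi)=\sum_{\omega,a}\mu(\omega)\pi(a|\omega)u(a,\omega),\qquad S_\theta(\pi)=\sum_{\omega,a}\theta(\omega)\pi(a|\omega)v(a,\omega)-\max_a\sum_\omega\theta(\omega)v(a,\omega).$$
We call $S_\theta(\pi)$ the receiver's *surplus* over acting uninformed.

Let $U_{\rm BP}(\theta)$ be the Bayesian persuasion value: the maximum of $U$ over rules whose recommendations are optimal for a myopic receiver with prior $\theta$. Such rules have nonnegative surplus, so
$$U_{\rm BP}(\theta)\ \le\ U_{\rm IR}(\theta):=\max\{U(\pi):S_\theta(\pi)\ge0\}\ \le\ U_{\rm FB}:=\max_\pi U(\pi).$$

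**$T$-period learning process.** Let $T\ge2$. Under the true law $P$, the states $\omega_1,\omega_2,\dots$ are i.i.d. from $\mu$. The receiver believes that they are i.i.d. from some $\theta$ drawn from a prior $F$. Let $Q$ be this subjective law. He observes each state at the end of its period, so he enters period $t$ with belief $\nu_t=Q(\omega_t=\cdot\mid\omega^{t-1})$, where $\omega^{t-1}=(\omega_1,\dots,\omega_{t-1})$. He has a *fixed belief* $\nu$ if $F$ is the point mass at $\nu$. Past states then teach him nothing.

The designer knows $\gamma\in(0,1]$ but not $F$. She commits to an algorithm that maps past signals and actions to the current scheme. The receiver knows the algorithm and maximizes $\mathbb E_Q\sum_{t\le T}\gamma^{t-1}v(a_t,\omega_t)$. The designer's payoff is $\mathcal U_T=\mathbb E_P\sum_{t\le T}u(a_t,\omega_t)$. Our guarantees hold for every best response.

**Benchmarks and regrets.** The *static benchmark* is $\mathcal U_T^*=\mathbb E_P\sum_tU_{\rm BP}(\nu_t)$. For a fixed belief it equals $T\,U_{\rm BP}(\nu)$. The *dynamic benchmark* $\mathcal U_T^{**}$ is the supremum of $\mathcal U_T$ over all algorithms and best responses, given $F$. Static regret is $\mathcal U_T^*-\mathcal U_T$, and dynamic regret is $\mathcal U_T^{**}-\mathcal U_T$.

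**Remark 1.** Li and Lin (2026) assume that the receiver believes states to be drawn from his own prior. They do not state separately how he forecasts future signals, and their proofs of Proposition 1 and Theorem 4 use one law of play for both players. We use the forecast $Q$ that his belief implies.

Under this forecast, three of their statements fail: the linear lower bound (their Theorem 4), the limit $U_{\rm IR}$ for the dynamic benchmark (Proposition 3), and the optimality of history-independent strategies (Proposition 1). The first two contradict our Theorem 1. So does the third, because they show that such strategies earn at most $T\,U_{\rm IR}(\nu)$. Our results do not apply to a receiver who evaluates today's state with $\nu$ but forecasts signals with $\mu$.

### 2.2 Regularity Assumptions

We use the regularity conditions of Li and Lin.

**Assumption 1.** For a known $p_0>0$, both $\mu$ and the support of $F$ lie in $\Theta=\{\theta\in\Delta(\Omega):\min_\omega\theta(\omega)\ge p_0\}$.

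**Assumption 2.** Each action $a$ beats all others by at least $D>0$ at some belief $\eta_a$.

**Assumption 3.** In each state $\omega$, an action $a^*_\omega$ beats all others by at least $G>0$. These actions are not all equal.

Let $\pi_{\rm full}$ be the rule $\omega\mapsto a^*_\omega$, let $\kappa=p_0G$, and let $\|\cdot\|$ be the $\ell_1$ norm. Every action loses at least $G$ in some state, and each of the two terms of $S_\theta$ is $\frac12$-Lipschitz in $\theta$. Hence, on $\Theta$,
$$S_\theta(\pi_{\rm full})\ge\kappa,\qquad |S_\theta(\pi)-S_{\theta'}(\pi)|\le\|\theta-\theta'\|.\tag{1}$$
Throughout, we write
$$H=\min\Big\{T,\Big\lfloor\frac1{1-\gamma}\Big\rfloor\Big\},\qquad \ell=\ln(2|\Omega|H),\qquad \delta=\min_{\theta\in\operatorname{supp}F}\|\theta-\mu\|,$$
with $1/0=\infty$. Note that $\gamma^j\ge1/e$ for $j<H$. The letter $C$ denotes constants that depend on the single-period game and $p_0$, but not on $T$, $\gamma$ or $F$.

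## 3 No Regret Against the Static Benchmark

### 3.1 The Wager Algorithm

Let $r(m)=|\Omega|\sqrt{2\ell/m}$. A window of $m$ consecutive periods *refutes* $\mu$ if its empirical distribution $\hat\theta$ satisfies $\|\hat\theta-\mu\|\ge r(m)$. If states are i.i.d. from $\theta$, Hoeffding's inequality gives
$$\Pr\big(\|\hat\theta-\theta\|\ge r(m)\big)\le 2|\Omega|e^{-4\ell}\le\frac1{64H^4}.\tag{2}$$

Put $m_k=\lfloor\kappa k/100\rfloor$ and $r_k=r(m_k)$. Let $K$ be the least integer with $m_K\ge2$ and $3r_K\le\kappa$. Then $200/\kappa\le K\le C\ell$. For $k\ge K$ we have $r_k\le C\sqrt{\ell/k}$, and we choose
$$\pi^k\in\arg\max\{U(\pi):S_\mu(\pi)\ge3r_k\}.$$

**Algorithm 1 (Wager).** Divide time into blocks of length $H$; the last may be shorter. Each block starts afresh in mode *Wager*. Let $k$ be the number of periods left in the block after the current one.

| Mode | Signal |
|---|---|
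| Wager | the state and the designer's favorite action in it |
| Safe | the state and an action drawn from $\pi^k$ |
| Full | the state |
| Half | the state with probability $1/2$, otherwise nothing |
| None | nothing |

In each period:

1. If $k<K$, change Wager or Safe to Full.
2. Send the signal of the current mode.
3. If the receiver disobeys a recommendation, change Wager to Safe, or Safe to None.
4. Then, if some window of this block ending now refutes $\mu$, change Wager to Full, or Safe to Half.

The receiver's learning does not depend on his actions, and play in one block affects no other block. He therefore optimizes in each block separately.

**Lemma 1.** *Every best response obeys in mode Safe.*

**Lemma 2.** *Suppose that a best response disobeys in mode Wager at a period $t$ with $k\ge3K$. Then the posterior $F(\cdot\mid\omega^t)$ gives probability at least $1/2$ to $\{\theta:\|\theta-\mu\|\le2r_k\}$.*

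The proofs are in Appendix B. To see the intuition, note that Safe gives a positive surplus under every $\theta$. Near $\mu$ this comes from the slack in $\pi^k$, and far from $\mu$ it comes from the prospect of Half. A receiver who expects refutation still prefers Wager, because Full is worth twice as much as Half.

### 3.2 Regret Against Every Bayesian Receiver

**Theorem 1.** *For every $F$ and every $\gamma\in(0,1]$, Algorithm 1 satisfies*

1. $\mathcal U_T\ge\mathbb E_P\sum_{t\le T}U_{\rm IR}(\nu_t)-CT\sqrt{\ell/H}$;
2. $\mathcal U_T\ge T\,U_{\rm FB}-C\,(T/H)\min\{H,\ell/\delta^2\}$.

*In particular, for $\gamma=1$ its static regret is $O(\sqrt{T\log T})$ and its dynamic regret is $O(\delta^{-2}\log T)$.*

*Proof.* There are at most $2T/H$ blocks. We bound the expected shortfall in one block.

By (2), some window refutes $\mu$ with $P$-probability at most $H^{-2}$. Thus Full and Half occupy at most $K+1$ periods in expectation. By Lemma 1, None is never reached. In Wager the designer gets her favorite action in all but at most one period. It remains to consider Safe.

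(1) By Lemma 8 in Appendix A, the shortfall in a Safe period $s$ with $k'$ periods left is at most $(3r_{k'}+\|\nu_s-\mu\|)/\kappa$. The terms $r_{k'}$ sum to at most $C\sqrt{H\ell}$.

If the receiver leaves Wager with $k<3K$, then Safe lasts fewer than $3K$ periods. Otherwise, condition on the history at which he leaves. Later states are still i.i.d. from $\mu$. Lemma 2 and Lemma 9, applied to his posterior, bound the expected sum of $\|\nu_s-\mu\|$ over the remaining $k$ periods by
$$\sqrt{2k\,(\ln2+4kr_k^2/p_0)}\le C\sqrt{H\ell}.$$
Since $K\le C\ell\le C\sqrt{H\ell}$, the block's shortfall is at most $C\sqrt{H\ell}$.

(2) Every posterior is supported in $\operatorname{supp}F$. By Lemma 2, the receiver leaves Wager only if $k<3K$ or $2r_k\ge\delta$. Both imply $k\le C\ell/\delta^2$. The block's shortfall from the first best is therefore at most $C\min\{H,\ell/\delta^2\}$. ∎

## 4 Characterization of the Dynamic Benchmark

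### 4.1 An Upper Bound by Likelihood Ratios

A *plan* is a sequence of rules $\pi_t$, each depending on $\omega^{t-1}$. Its payoff is $\mathbb E_P\sum_tU(\pi_t)$. It is *$F$-feasible* if, for all $t$ and $\omega^{t-1}$,
$$g_t:=\mathbb E_Q\Big[\sum_{s=t}^T\gamma^{s-t}S_{\nu_s}(\pi_s)\,\Big|\,\omega^{t-1}\Big]\ge0.$$
To *enforce* a plan means to reveal each state, recommend an action drawn from $\pi_t$, and stop all information after a disobedience.

Define
$$\Phi(\lambda)=\max_\pi\{U(\pi)+\lambda S_\mu(\pi)\},\qquad\lambda\ge0.$$
This function is convex, piecewise linear and 1-Lipschitz, with $\Phi(0)=U_{\rm FB}$ and $\Phi(\lambda)\ge\kappa\lambda$. By linear programming duality, its minimum is $U_{\rm IR}(\mu)$. The minimum is attained at some $\lambda^*\le1/\kappa$. Let $L_t=\nu_t(\omega_t)/\mu(\omega_t)$.

**Lemma 3.** *Every algorithm and best response induce an $F$-feasible plan with the same payoff. Moreover, let $\Lambda_t\ge0$ be functions of $\omega^{t-1}$ with $\Lambda_{t+1}\ge\gamma L_t\Lambda_t$. Then*
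$$\mathcal U_T^{**}\le\mathbb E_P\sum_{t\le T}\big[\Phi(\Lambda_t)+\Lambda_t\|\nu_t-\mu\|\big].$$

The proof is in Appendix C. Since $\Phi$ is 1-Lipschitz and $\|\nu_t-\mu\|\le2$, it follows that
$$\mathcal U_T^{**}\le T\,U_{\rm IR}(\mu)+\mathbb E_P\sum_{t\le T}\big[3|\Lambda_t-\lambda^*|+\lambda^*\|\nu_t-\mu\|\big].\tag{3}$$
Our main choice is $\Lambda_t=bZ_t$ for a constant $b\ge0$, where
$$Z_1=1,\qquad Z_{t+1}=\max\{1,\gamma L_tZ_t\}.\tag{4}$$

### 4.2 The Exact Value of Disagreement

A variable $Z\ge1$ is Pareto$(\alpha)$ if $\Pr(Z>z)=z^{-\alpha}$ for $z\ge1$.

**Theorem 2.** *Let $\gamma\uparrow1$, and let the fixed belief $\nu$ vary with $\gamma$ so that ${\rm KL}(\mu\|\nu)/(1-\gamma)\to x\in(0,\infty)$. Then $\liminf_T\mathcal U_T^{**}/T$ and $\limsup_T\mathcal U_T^{**}/T$ both converge to*
$$W(x)=\min_{b\ge0}\ \mathbb E\,\Phi(bZ),\qquad Z\sim\text{Pareto}(1+1/x).$$

The proof uses the following lemma, proved in Appendix C. Put $\alpha=1+1/x$.

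**Lemma 4.** *Under the hypothesis of Theorem 2:*

*(a) For $\gamma$ near $1$, the $P$-law of $Z_t$ converges in total variation, with convergence of means, to the law of some $Z_\infty$. As $\gamma\to1$, the variables $Z_\infty$ are uniformly integrable and converge in law to Pareto$(\alpha)$.*

*(b) Let $\tau$ be an independent time with $\Pr(\tau=t)=(1-\gamma)\gamma^{t-1}$. As $\gamma\to1$, the $Q$-law of $Z_\tau$ converges to Pareto$(\alpha-1)$.*

*Proof of Theorem 2.* A minimizer $b$ exists because $\Phi(\lambda)\ge\kappa\lambda$. Since $\nu\to\mu$, the upper bound follows from Lemma 3 with $\Lambda_t=bZ_t$ and Lemma 4(a).

For the lower bound, let $\pi(\lambda)$ be a maximizer in $\Phi(\lambda)$ with the largest surplus. Then $s(\lambda)=S_\mu(\pi(\lambda))$ is the right derivative of $\Phi$, a nondecreasing step function. Because $Z$ has no atoms, the optimality of $b$ gives
$$\mathbb E[Z\,s(bZ)]\ge0,\qquad b\,\mathbb E[Z\,s(bZ)]=0.\tag{5}$$
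Fix $\varepsilon\in(0,1)$ and consider the plan $\pi_t=(1-\varepsilon)\pi(bZ_t)+\varepsilon\pi_{\rm full}$.

First suppose that this plan continues forever. The recursion (4) is monotone in its starting point. By (1), at every history, $(1-\gamma)$ times the continuation surplus is at least
$$(1-\varepsilon)\,\mathbb E_Q\,s(bZ_\tau)+\varepsilon\kappa-\|\nu-\mu\|.$$
Weighting the Pareto$(\alpha)$ density by $z$ and normalizing gives the Pareto$(\alpha-1)$ density. So Lemma 4(b) and (5) give
$$\mathbb E_Q\,s(bZ_\tau)\to\mathbb E[Z\,s(bZ)]/\mathbb EZ\ge0.$$
For $\gamma$ near $1$, the continuation surplus is therefore at least $\varepsilon\kappa/(2(1-\gamma))$.

Now stop at $T$, and use $\pi_{\rm full}$ in the last $N$ periods, where $\gamma^N\le1-\gamma$. The continuation surplus after any period $t\le T-N$ falls by at most $1$. For $\gamma$ near $1$ it still exceeds $1/\gamma$. Disobedience gains at most $1$, so the enforced plan is obeyed.

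The function $U(\pi(\lambda))=\Phi(\lambda)-\lambda s(\lambda)$ is a bounded step function. By Lemma 4(a) and (5), the limiting average payoff is at least
$$(1-\varepsilon)\,\mathbb E[\Phi(bZ)-bZ\,s(bZ)]=(1-\varepsilon)W(x).$$
Let $\varepsilon\to0$. ∎

The formula connects the common-prior value to the first best. Since $\mathbb EZ=1+x$, we have $U_{\rm IR}(\mu)\le W(x)\le U_{\rm IR}(\mu)+\lambda^*x$. Also, the minimizer satisfies $\kappa b(1+x)\le W(x)\le U_{\rm FB}$. As $x\to\infty$, this forces $bZ\to0$ in probability, and Fatou's lemma gives $W(x)\to U_{\rm FB}$.

**Example.** A defendant is guilty with probability $0.3$. The judge gets $1$ for a correct verdict, and the prosecutor gets $1$ for a conviction. Then $\Phi(\lambda)=\max\{1-0.4\lambda,\ 0.3+0.3\lambda\}$. Condition (5) gives $b^{1/x}=4/7$. Hence
$$W(x)=1-0.7\,b^{1+1/x}=1-0.4\,(4/7)^x.$$

### 4.3 Receivers Who Learn

Let $I_T=\sum_{t\le T}\mathbb E_P\,{\rm KL}(\mu\|\nu_t)$ be the receiver's total prediction error.

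**Proposition 1.** *For every $F$ and $\gamma\in[\frac12,1)$,*
$$\mathcal U_T^{**}\le T\,U_{\rm IR}(\mu)+C\Big[(1-\gamma)T+\frac{I_T}{1-\gamma}\Big].$$

*Proof.* The function $\psi(z)=z-\ln z$ is minimized at $1$, so $\psi(Z_{t+1})\le\psi(\gamma L_tZ_t)$. Since $\mathbb E_P[L_t\mid\omega^{t-1}]=1$,
$$\mathbb E_P[\psi(Z_{t+1})\mid\omega^{t-1}]\le\psi(Z_t)-(1-\gamma)Z_t+\ln(1/\gamma)+{\rm KL}(\mu\|\nu_t).$$
Sum over $t$, using $\psi(Z_{T+1})\ge\psi(Z_1)$ and $\ln(1/\gamma)\le(1-\gamma)/\gamma$. This gives
$$\sum_t\mathbb E_P(Z_t-1)\le2(1-\gamma)T+I_T/(1-\gamma).$$
By Lemma 9, $\sum_t\mathbb E_P\|\nu_t-\mu\|\le\sqrt{2TI_T}\le(1-\gamma)T+I_T/(1-\gamma)$. Apply (3) with $\Lambda_t=\lambda^*Z_t$. ∎

## 5 No Regret Against the Dynamic Benchmark

### 5.1 Fixed Beliefs and Any Discount Factor

Waiting out a receiver's incentive to lie takes a time proportional to $H$. We fill that time with Wager blocks, which cost much less than their length.

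Call states $i,j$ *distinguishable* if $a_i^*\ne a_j^*$. A *question* on such a pair, with parameter $q\in[0,1]$, sends a signal $s_0$ with probability $1-q$ in state $i$ and $q$ in state $j$. Otherwise it reveals the state.

**Algorithm 2.** The parameters are $\varepsilon,N,J_0,J$.

1. For each distinguishable pair, start with the interval $[0,1]$ and repeat the following $N$ times.
   - Ask the question at the interval's midpoint, for one period.
   - If $s_0$ occurs and the interval is longer than $\varepsilon$, update it. Keep its upper two thirds if the receiver takes $a_i^*$, and its lower two thirds otherwise.
   - Run $J_0$ blocks of Algorithm 1.
2. Run $J$ more blocks.
3. Compute an estimate $\hat\nu$ from the intervals (Lemma 5). Use $\sigma(\hat\nu)$ (Lemma 6) in the remaining periods.

Steps 1 and 2 have a fixed length $T_0$. If $T_0\ge T$, run Algorithm 1 throughout instead.

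**Lemma 5 (Estimation).** *Let $\varepsilon=c_1T^{-5}$ for a constant $c_1\in(0,1)$. There are a constant $J_0$ and $N,J=O(\log T)$ with the following property. If $T_0<T$, the intervals determine $\hat\nu\in\Theta$ such that $\|\hat\nu-\nu\|\le C\varepsilon$ with $P$-probability at least $1-1/T$. Here $C$ does not depend on $c_1$.*

**Lemma 6 (Robustification).** *There is a constant $c>0$ with the following property. For each $\hat\nu\in\Theta$ and $T'\le T$, some $T'$-period algorithm $\sigma(\hat\nu)$ earns at least $\mathcal U_{T'}^{**}(\nu)-C$ against every fixed belief $\nu\in\Theta$ with $\|\nu-\hat\nu\|\le cT^{-5}$.*

Both proofs are in Appendix D. Choose $c_1$ so that the estimate has the accuracy required by Lemma 6.

**Theorem 3.** *For every fixed belief $\nu$ and every $\gamma\in(0,1]$, Algorithm 2 has*
$$\text{static regret}\le C\sqrt{H\ell}\,\log T,\qquad\text{dynamic regret}\le C\min\{H,\ell/\delta^2\}\log T.$$
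*Thus, uniformly in $\gamma$, its dynamic regret is $O(\delta^{-2}\log^2T)$ if $\nu\ne\mu$. If $\nu=\mu$, it is $O(\sqrt T\log^{3/2}T)$, again uniformly in $\gamma$.*

*Proof.* We have $T_0=O(H\log T)$. So in either branch the algorithm runs $O(\log T)$ blocks and asks $O(\log T)$ questions. Nothing outside a block depends on play inside it. The per-block bounds from the proof of Theorem 1 therefore apply. Each question costs at most $1$.

If Step 3 is reached, let $T'=T-T_0$. By Lemmas 5 and 6, that step earns at least $\mathcal U_{T'}^{**}(\nu)-C$ in expectation. Moreover,
$$\mathcal U_{T'}^{**}(\nu)\ge T'U_{\rm BP}(\nu),\qquad\mathcal U_T^{**}(\nu)\le T_0U_{\rm FB}+\mathcal U_{T'}^{**}(\nu).$$
The first inequality follows by repeating the static optimum. The second holds because the continuation of a best response is a best response to the continuation algorithm. This proves both displayed regret bounds.

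Now let $\nu=\mu$. If $H\le\sqrt T$, use the bound $CH\log T$. Otherwise, (3) with $\Lambda_t=\lambda^*$ gives $\mathcal U_T^{**}\le T\,U_{\rm IR}(\mu)$.

Consider enforcing, separately in each block, a rule that attains $U_{\rm IR}(\mu)$, replaced by $\pi_{\rm full}$ in the last $\lceil e/\kappa\rceil+1$ periods. Those periods are worth more than $1$ to the receiver, so he obeys. Hence $\mathcal U_{T'}^{**}\ge T'U_{\rm IR}(\mu)-CT/H$. The regret is at most $C(\sqrt{H\ell}\log T+T/H)=O(\sqrt T\log^{3/2}T)$. ∎

### 5.2 Learning Receivers

Call $F$ *regular* if it has a positive Lipschitz density on a neighborhood of $\mu$ in $\Delta(\Omega)$. The next lemma, proved in Appendix D, shows that regular priors are interchangeable.

**Lemma 7.** *Let $\gamma=1$. There is a modification of plans, not depending on any prior, that lowers the payoff by $O(T^{2/3}\log^2T)$ and has the following property. Let $F,F'$ be regular, and let $T$ be large enough given $F,F'$. Then the modification of any $F$-feasible plan is $F'$-feasible, and a receiver with prior $F'$ obeys it when it is enforced.*

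**Algorithm 3.** Find the best plan that is feasible for the uniform prior on $\Theta$; this is a finite linear program. Enforce its modification.

**Theorem 4.**

1. *Fix any $F$. Let $T\to\infty$, taking either $\liminf$ or $\limsup$, and then let $\gamma\uparrow1$. Both $\mathcal U_T^{**}/T$ and the average payoff of Algorithm 1 tend to*
$$\begin{cases}U_{\rm IR}(\mu)&\text{if }\mu\in\operatorname{supp}F,\\ U_{\rm FB}&\text{if }\mu\notin\operatorname{supp}F.\end{cases}$$
2. *Let $\gamma=1$. Algorithm 1 has dynamic regret $o(T)$ if $\mu\notin\operatorname{supp}F$ or $F(\{\mu\})>0$. This covers every finitely supported prior.*
3. *Let $\gamma=1$. For every regular $F$, Algorithm 3 has dynamic regret $O(T^{2/3}\log^2T)$, with a constant that may depend on $F$.*

*Proof.* If $\mu\notin\operatorname{supp}F$, parts 1 and 2 follow from Theorem 1(2). Suppose that $\mu\in\operatorname{supp}F$. Lemma 9 gives $I_T=o(T)$ and $\sum_t\mathbb E_P\|\nu_t-\mu\|=o(T)$. By Theorem 1(1) and Lemma 8, Algorithm 1 earns at least
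$$T\,U_{\rm IR}(\mu)-CT\sqrt{\ell/H}-o(T).$$
Together with Proposition 1, this proves part 1.

For part 2, fix $t_0$. Put $\Lambda_t=0$ for $t\le t_0$, and $\Lambda_t=\lambda^*\prod_{t_0<s<t}L_s$ afterwards. This product is the likelihood ratio of $Q(\cdot\mid\omega^{t_0})$ to $P$ on the intervening states. Hence, for $t>t_0$,
$$\mathbb E_P|\Lambda_t-\lambda^*|\le2\lambda^*\,\mathbb E_P\big[1-F(\{\mu\}\mid\omega^{t_0})\big].$$
Under $Q$, the parameter $\theta$ is the limit of the empirical distributions. By martingale convergence, $F(\{\mu\}\mid\omega^{t_0})\to1$ almost surely on the event $\{\theta=\mu\}$, and hence $P$-almost surely. So (3) gives $\limsup_T\mathcal U_T^{**}/T\le U_{\rm IR}(\mu)$.

For part 3, let $B(F)$ be the best payoff of an $F$-feasible plan. The uniform prior $F^\circ$ is regular, since regularity of $F$ places $\mu$ in the interior of $\Theta$. Apply Lemma 7 in both directions. Algorithm 3 earns at least
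$$B(F^\circ)-O(T^{2/3}\log^2T)\ge B(F)-O(T^{2/3}\log^2T).$$
Finally, $B(F)\ge\mathcal U_T^{**}$ by Lemma 3. ∎

## 6 The Cost of Patience: Lower Bound on Static Regret

The square root in Theorems 1 and 3 cannot be improved, even for fixed beliefs.

**Theorem 5.** *There is a game with two states and two actions in which, for every $\gamma\in[1-1/T,1]$, every algorithm has static regret $\Omega(\sqrt{T/\log T})$ for some fixed belief. This holds however the receiver breaks ties.*

*Proof.* Let $\Omega=A=\{0,1\}$, $u(a,\omega)=a$ and $v(a,\omega)=\mathbf 1\{a=\omega\}$. Let $\mu$ be uniform and $p_0=1/4$. Consider the fixed beliefs $\mu$ and $\nu$, where
$$\nu(0)=\tfrac12+\varepsilon,\qquad\varepsilon=\frac1{200\sqrt{T\ln T}}.$$
Then $U_{\rm BP}(\mu)=1$ and $U_{\rm BP}(\nu)=1/(1+2\varepsilon)\ge1-2\varepsilon$. Suppose that both regrets are at most $R$.

Let $N$ count the periods with action $0$, and put $X=\sum_t\gamma^{t-1}[v(a_t,\omega_t)-v(1,\omega_t)]$. Then $|X|\le N\le T$. All expectations below use the best response for belief $\nu$, and $Q$ is the i.i.d. law with marginal $\nu$. We have
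$$\mathbb E_PN\le2\varepsilon T+R,\qquad\mathbb E_QX\ge2\varepsilon T/e,\qquad\mathbb E_PX\le R.$$
The first inequality is the regret bound at $\nu$. The second holds because this receiver could always take action $0$. For the third, a receiver with belief $\mu$ could imitate him. Under that receiver's own best response, the expectation of $X$ is at most that of $N$, which is the regret at $\mu$.

Let $L=dQ/dP$ on the $T$ states, and let $Y$ be the number of zeros minus the number of ones among them. Then $|\ln L|\le4\varepsilon^2T+3\varepsilon|Y|$. So $|L-1|\le1/10$ unless $|Y|>3\sqrt{T\ln T}$, an event of $P$-probability at most $2T^{-9/2}$. Also $\mathbb E_P(L-1)^2=(1+4\varepsilon^2)^T-1\le1$. By Cauchy–Schwarz,
$$\frac{2\varepsilon T}e-R\le\mathbb E_P[(L-1)X]\le\frac{2\varepsilon T+R}{10}+T\sqrt{2T^{-9/2}}.$$
Thus $1.1R\ge\varepsilon T/2-1$. ∎

## 7 Discussion

A receiver's patience makes his actions harder to interpret. It also lets the designer pay him with promises that he values and she expects not to owe. The second effect is strong enough to give no regret without discounting. These gains can come at his expense: under the true distribution, he may do worse than with no advice at all.

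The results rely on commitment, on the designer's knowledge of $\mu$ and $\gamma$, and on a receiver who does not treat her offer as evidence about $\mu$.

Three questions remain open. First, the bounds of Theorems 1 and 5 differ by a factor of $\log T$. Second, for $\gamma=1$ we use different algorithms for finitely supported and for regular priors, and we do not know the largest class of priors that one algorithm can serve. Third, our receiver sees past states. A designer who could hide them might gain by slowing his learning.

## A Useful Lemmas

**Lemma 8.** *For $\theta,\theta'\in\Theta$ and $\eta\in[0,\kappa]$,*
$$\max\{U(\pi):S_\theta(\pi)\ge\eta\}\ge U_{\rm IR}(\theta')-(\eta+\|\theta-\theta'\|)/\kappa.$$

*Proof.* Let $d=\|\theta-\theta'\|$. By (1), a rule attaining $U_{\rm IR}(\theta')$ has $S_\theta\ge-d$. Mix it with $\pi_{\rm full}$, giving the latter weight $(\eta+d)/(\kappa+d)$. The surplus becomes at least $\eta$, and $U$ falls by at most this weight. ∎

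**Lemma 9.** *Let $B_\rho=\{\theta:\|\theta-\mu\|\le\rho\}$. For every $F$ and $n$,*
$$I_n\le\ln\frac1{F(B_\rho)}+\frac{n\rho^2}{p_0},\qquad\sum_{t\le n}\mathbb E_P\|\nu_t-\mu\|\le\sqrt{2nI_n}.$$

*Proof.* By the chain rule, $I_n$ is the relative entropy of $P$ with respect to $Q$ on $n$ states. On these states, $Q\ge F(B_\rho)\int\theta^{\otimes n}\,F(d\theta\mid B_\rho)$. The first bound follows from convexity of relative entropy and ${\rm KL}(\mu\|\theta)\le\|\mu-\theta\|^2/p_0$. The second follows from Pinsker's inequality and Cauchy–Schwarz. ∎

## B Omitted Proofs in Section 3

The laws $P$ and $Q$ give positive probability to the same finite histories. So a best response is optimal at every history that can occur. Below we discount payoffs to the current period $t$. All weights within the block then lie in $[1/e,1]$. In modes Full, Half and None, the receiver acts myopically.

### B.1 Proof of Lemma 1

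Disobeying gains at most $1$ now and leaves the receiver uninformed for the rest of the block. We show that always obeying gives a continuation gain greater than $1$ over being uninformed, conditional on each $\theta\in\Theta$.

His uninformed action depends only on past states. So, given $\theta$ and the past, his expected gain in a period is at least $\kappa$ in Full and at least $\kappa/2$ in Half. In Safe with $k'$ periods left, it is at least $S_\theta(\pi^{k'})$.

Suppose that $\|\theta-\mu\|\le2r_k$. For $K\le k'\le k$, (1) gives $S_\theta(\pi^{k'})\ge3r_{k'}-2r_k\ge r_k$. Also $\kappa/2\ge r_k$. The continuation gain is at least $kr_k/e\ge|\Omega|\sqrt{2\ell k}/e>1$.

Suppose that $\|\theta-\mu\|>2r_k$. By (2), the next $m_k$ periods refute $\mu$ except with probability $1/(64H^4)$. After a refutation he is in Half or Full. No period loses more than $1$. The continuation gain is thus at least
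$$-m_k-\frac k{64H^4}+\frac12\cdot\frac k2\cdot\frac\kappa{2e}\ \ge\ \kappa k\Big(\frac1{8e}-\frac1{100}\Big)-1>1,$$
because $\kappa k\ge200$. ∎

### B.2 Proof of Lemma 2

Write $m=m_k$, and note that $k-m-1\ge k/2\ge K$. By Lemma 1, after disobeying now it is optimal to obey for the rest of the block.

Compare this with an alternative. The receiver obeys in periods $t,\dots,t+m$. He disobeys in period $t+m+1$ if he is still in Wager, and obeys afterwards. The alternative loses at most $m+2$ through period $t+m+1$.

Let $E$ be the event that a window ending in $\{t,\dots,t+m\}$ refutes $\mu$. On $E$, the alternative leads to Full, whereas disobeying now leads to Half. Off $E$, the two lead to the same mode after period $t+m+1$. Optimality requires
$$Q(E\mid\omega^t)\cdot\frac k2\cdot\frac\kappa{2e}\le m+2\le\frac{\kappa k}{50}.$$
Hence $Q(E\mid\omega^t)\le4e/50<1/4$.

By (2), $E$ has probability at least $1/2$ under each $\theta$ with $\|\theta-\mu\|>2r_k$. These $\theta$ therefore have posterior probability at most $1/2$. ∎

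## C Omitted Proofs in Section 4

### C.1 Proof of Lemma 3

Let $\pi_t(\cdot|\omega)$ be the law of $a_t$ given $\omega^{t-1}$ and $\omega_t=\omega$. It is the same under $P$ and $Q$, since the law of play given the states does not depend on their distribution. This plan has payoff $\mathcal U_T$. It is feasible because, from any history on, the receiver can ignore the signals.

With $g_{T+1}=0$, we have
$$g_t=S_{\nu_t}(\pi_t)+\gamma\,\mathbb E_P[L_tg_{t+1}\mid\omega^{t-1}].$$
Therefore
$$\mathbb E_P\sum_t\Lambda_tS_{\nu_t}(\pi_t)=\Lambda_1g_1+\sum_{t<T}\mathbb E_P[(\Lambda_{t+1}-\gamma L_t\Lambda_t)g_{t+1}]\ge0.$$
Add this to $\mathbb E_P\sum_tU(\pi_t)$, and use (1) and the definition of $\Phi$. ∎

### C.2 Proof of Lemma 4

Let $Y_n=\sum_{t\le n}\ln(\gamma L_t)$, with $Y_0=0$. The increments are i.i.d. under both $P$ and $Q$. They are bounded in absolute value by some $c_\gamma\to0$. Unrolling (4) and reversing time shows that $\ln Z_t$ has the law of $\max_{n<t}Y_n$ under either measure.

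For fixed $a>0$, Taylor expansion at $\nu=\mu$ gives
$$\ln\mathbb E_PL_1^a=a(a-1)\,{\rm KL}(\mu\|\nu)+O(\|\nu-\mu\|^3).$$
Hence
$$\frac{\ln\mathbb E_Pe^{aY_1}}{1-\gamma}\to-a+a(a-1)x.$$
The limit changes sign at $a=\alpha$. So there are $\alpha_\gamma\to\alpha$ with $\mathbb E_Pe^{\alpha_\gamma Y_1}=1$.

Under $P$ the walk has negative drift, so $M=\max_nY_n$ is finite and attained. For $y\ge0$, let $\tau_y$ be the first $n$ with $Y_n>y$. Optional stopping for the martingale $e^{\alpha_\gamma Y_n}$, which is bounded up to $\tau_y$, gives
$$e^{-\alpha_\gamma(y+c_\gamma)}\le P(M>y)\le e^{-\alpha_\gamma y}.$$
Since $\alpha>1$, part (a) follows with $Z_\infty=e^M$.

For (b), a change of measure at $\tau_y$ gives
$$Q(\ln Z_\tau>y)=\mathbb E_Q[\gamma^{\tau_y}]=\mathbb E_P[e^{Y_{\tau_y}};\,\tau_y<\infty].$$
The last expression lies between $e^yP(M>y)$ and $e^{y+c_\gamma}P(M>y)$. It therefore tends to $e^{-(\alpha-1)y}$. ∎

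## D Omitted Proofs in Section 5

### D.1 Proof of Lemma 5

Since $T_0<T$, we have $H=\lfloor1/(1-\gamma)\rfloor$, and so $\gamma^H\le e^{-1/2}$.

**The myopic response.** Fix a pair $i,j$. At the belief with weight $y$ on $j$ and $1-y$ on $i$, let $f(y)$ be the payoff of $a_i^*$ minus that of the best other action. This function is concave and 2-Lipschitz, with $f(0)\ge G$ and $f(1)\le-G$. It has a unique zero $y^*\in[G/2,1-G/2]$, and concavity gives $|f(y)|\ge G|y-y^*|$.

After $s_0$, the posterior weight on $j$ is
$$y(q)=\frac{q\nu(j)}{q\nu(j)+(1-q)\nu(i)},\qquad y'(q)\ge p_0^2.$$
Define $q^*$ by $y(q^*)=y^*$. A myopic receiver takes $a_i^*$ if $q<q^*$ and does not if $q>q^*$. Doing otherwise loses at least $Gp_0^2|q-q^*|$.

**The strategic response.** Suppose that the current interval has length $w>\varepsilon$. The receiver's answer affects only Step 3 and the later questions on this pair. Those questions have parameters in the current interval, so their best myopic payoffs vary by at most $w$ each. His continuation values after two answers thus differ by at most
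$$w\sum_{n\ge1}e^{-nJ_0/2}+Te^{-J/2}.$$
Choose a constant $J_0$ and $J=O(\log T)$ that make this less than $Gp_0^2w/6$ for all $w>\varepsilon$.

He then answers as a myopic receiver would, unless $|q-q^*|\le w/6$. In that case $q^*$ lies in the middle third of the interval, which is kept after either answer. So the interval always contains $q^*$.

**The estimate.** Each question produces $s_0$ with conditional $P$-probability at least $p_0$. By a Chernoff bound, $N=O(\log T)$ rounds shrink all intervals to length at most $\varepsilon$ with probability at least $1-1/T$.

Let $\hat\nu\in\Theta$ be any belief whose thresholds $q^*$ lie in the final intervals. The true $\nu$ is one such belief; off the path of play, if there is none, choose $\hat\nu$ arbitrarily. For beliefs in $\Theta$ the thresholds are bounded away from $0$ and $1$, and
$$\frac{\nu(j)}{\nu(i)}=\frac{y^*(1-q^*)}{(1-y^*)q^*}.$$
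By Assumption 3, any two states are distinguishable from each other or from a common third state. So all probability ratios of $\hat\nu$ and $\nu$ agree up to $C\varepsilon$, which gives $\|\hat\nu-\nu\|\le C\varepsilon$. ∎

### D.2 Proof of Lemma 6

It suffices to earn $\mathcal U_{T'}^{**}(\hat\nu)-C$ against every nearby $\nu$. Exchanging the two beliefs then shows that $\mathcal U_{T'}^{**}(\hat\nu)\ge\mathcal U_{T'}^{**}(\nu)-C$.

Take an algorithm and a best response within $1$ of $\mathcal U_{T'}^{**}(\hat\nu)$. With a fixed belief, the receiver's optimal actions depend only on the public history. By backward induction, we may take the best response to be pure and public.

At an on-path signal history $h$, let $\pi$ be the scheme. Under $\hat\nu$, let signal $s$ have probability $q_s$, posterior $\xi_s$ and action $a_s$. Let $g(hs)$ be the continuation surplus. The receiver can always act uninformed in the future, so
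$$g(hs)\ge0,\qquad\mathbb E_{\xi_s}[v(a_s,\omega)-v(a,\omega)]+\gamma g(hs)\ge0\quad\text{for all }a.\tag{6}$$

**Construction.** Every new signal carries a label $s$. After obedience, play continues from $hs$. After disobedience, all information stops. Let $d(h)\ge0$ be the receiver's expected loss in the current period, relative to $\pi_{\rm full}$, in the original play. Put $\beta=p_0/(2T^3)$.

- If $d(h)<1/T$, draw $s$ as before, send $(s,\omega)$, and recommend $a_\omega^*$.
- Otherwise, in state $\omega$, send $s$ alone and recommend $a_s$ with probability
$$(1-1/T)\,\pi(s|\omega)+\beta q_s\eta_{a_s}(\omega)/\hat\nu(\omega).$$
With the remaining probability, draw $s$ from $\pi(\cdot|\omega)$, send $(s,\omega)$, and recommend $a_\omega^*$.

The terms containing $\beta$ sum to at most $\beta/p_0\le1/T$. So the scheme is well defined, and the law of the label changes by at most $\beta/p_0$ in total variation in each state.

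**The receiver's incentives.** Under $\hat\nu$, the new continuation surplus satisfies $g'\ge g$, by backward induction. In the first case, the current payoff weakly rises and the label law is unchanged. In the second, the current payoff rises by at least $T^{-2}-\beta$. The change of label law costs at most $\beta T/p_0\le T^{-2}-\beta$.

After a signal that reveals the state, obedience is better than any deviation by at least $G$. After $s$ alone, the posterior is proportional to $(1-1/T)\xi_s+\beta\eta_{a_s}$. By (6), obedience is then better by at least $\beta D$.

Now replace $\hat\nu$ by $\nu$, at distance $\epsilon$. Each posterior moves by at most $2\epsilon/p_0$, and each continuation surplus by at most $2T^2\epsilon$. For $\epsilon\le cT^{-5}$ with $c$ small, all margins stay positive. By backward induction, every best response obeys.

**The designer's payoff.** Couple the old and new plays under $P$. The label sequences differ with probability at most $T\beta/p_0\le1/T$. While they agree, the actions differ in a period with probability at most $1/(p_0GT)$ in the first case, and at most $1/T$ in the second. The total loss is at most $1+1/(p_0G)$. ∎

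### D.3 Proof of Lemma 7

Put $\rho=T^{-1/3}$, $t_0=\lceil T^{2/3}\ln^2T\rceil$ and $\varepsilon=\min\{1,\rho\ln T\}$. A history $\omega^t$ with $t\ge t_0$ is *typical* if its empirical distributions at times $t_0,\dots,t$ all lie within $\rho$ of $\mu$. By Hoeffding's inequality, $\omega^T$ is typical with $P$-probability $1-O(1/T)$.

The modified plan uses $(1-\varepsilon)\pi_t+\varepsilon\pi_{\rm full}$ if $t_0<t\le T-t_0$ and $\omega^{t-1}$ is typical. Otherwise it uses $\pi_{\rm full}$. The designer loses at most $\varepsilon T+2t_0+O(1)$.

**Posteriors at typical histories.** Let $\hat\theta$ be the empirical distribution of a typical $\omega^t$. The likelihood of $\theta$ is proportional to $\exp(-t\,{\rm KL}(\hat\theta\|\theta))$. By Pinsker's inequality, this is at most $\exp(-\frac12\ln^2T)$ outside $B_{2\rho}$. Within distance $t^{-1/2}$ of $\hat\theta$, it is at least $e^{-1/p_0}$. Its integral against a regular prior is therefore at least a constant times $T^{-|\Omega|}$.

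So the posterior mass outside $B_{2\rho}$ is $o(\rho)$. On $B_{2\rho}$, a regular density is constant up to a factor $1+O(\rho)$. The posteriors from $F$ and $F'$ are thus within $O(\rho)$ in total variation.

**Feasibility and obedience.** Consider a history with $k$ periods left. Under $F$, the modified plan has continuation surplus at least $\varepsilon\kappa k$, by (1) and the feasibility of the original plan.

This surplus is the payoff from obeying minus the best payoff from strategies that use only past states. Each of these is $k$-Lipschitz in the posterior, in total variation. So under $F'$ the surplus at a typical history is at least $(\varepsilon\kappa-O(\rho))k\ge\varepsilon\kappa k/2$ for large $T$.

After an atypical history the plan is $\pi_{\rm full}$ throughout, so the same bound holds. It extends to histories shorter than $t_0$ by taking expectations. Thus the modified plan is $F'$-feasible.

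Whenever its rule differs from $\pi_{\rm full}$, at least $t_0$ periods remain. Disobedience then forfeits at least $\varepsilon\kappa t_0/2>1$. In every other period the recommended action is the unique myopic optimum, and the continuation surplus is nonnegative. Hence every best response obeys. ∎
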